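\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}

\begin{document}

\title[Coville's criterion for a principal eigenfunction]{An elementary proof of Coville's criterion for the existence of a principal eigenfunction of nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Coville's sufficient condition for the problem
$$\int_{\Om}J\left(\frac{x-y}{g(y)}\right)\frac{\phi(y)}{g^n(y)}\,dy+a(x)\phi=-\lambda\phi$$
to have a principal eigenpair on an open connected set $\Om\subset\R^n$. The eigenfunction is a limit of explicit weighted sums of iterates. One argument covers bounded and unbounded domains, with no spectral theory, no fixed point theorem and no approximation of the domain. We also show that the lower bound on the eigenvalue, originally stated as strict, can be an equality.
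\end{abstract}

\maketitle

\section{Introduction and main result}

In many models of population dynamics, dispersal is described by an integral operator, and persistence is decided by a principal eigenvalue. Unlike its elliptic counterpart, this number need not come with an eigenfunction, even on a bounded domain. In \cite{Co1}, Coville gave a simple condition under which it does, for the problem
\begin{equation}\label{eq.ev}
\int_{\Om}k(x,y)\phi(y)\,dy+a(x)\phi=-\lambda\phi\quad\text{in }\Om,
\qquad k(x,y):=J\left(\frac{x-y}{g(y)}\right)\frac1{g^n(y)}.
\end{equation}
The purpose of this paper is to prove his theorem by elementary means. We keep his assumptions:
\begin{align*}
&\Om\subset\R^n\text{ is open and connected},\tag{H1}\\
&J\in C_c(\R^n),\quad J\ge0,\quad J(0)>0,\tag{H2}\\
&g\in L^\infty(\Om),\quad 0<\alpha\le g\le\beta,\tag{H3}\\
&a\in C(\bar\Om)\cap L^\infty(\Om).\tag{H4}
\end{align*}
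In particular $\Om$ may be unbounded, and nothing is assumed about $\partial\Om$. Our notation is as follows:
\begin{itemize}
\item $\cL[u](x):=\int_\Om k(x,y)u(y)\,dy$ for $x\in\R^n$;
\item $m(y):=\int_\Om k(x,y)\,dx$ for $y\in\Om$;
\item $\sigma:=\sup_\Om a$ and $\sigma':=\sup_\Om(a+m)$;
\item $d\mu:=dx/g^n(x)$, a measure carried by $\Om$.
\end{itemize}
Following \cite{BNV,Co1}, the principal eigenvalue is
\begin{equation}\label{eq.def}
\lambda_p:=\sup\{\lambda\in\R\mid\exists\,\psi\in C(\Om),\ \psi>0,\ \cL[\psi]+(a+\lambda)\psi\le0\text{ in }\Om\}.
\end{equation}
This number is finite; see the appendix. The result is the following.

\begin{theorem}[Sufficient condition]\label{th.main}
Assume (H1)--(H4), and suppose that $\frac1{\sigma-a}\notin L^1_{d\mu}(\Om_0)$ for some bounded domain $\Om_0\subset\bar\Om$. Then \eqref{eq.ev} with $\lambda=\lambda_p$ has a solution $\phi_p\in C(\bar\Om)$ which is positive on $\bar\Om$, and
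$$-\sigma'\le\lambda_p<-\sigma.$$
If $\Om$ is bounded, then $-\sigma'<\lambda_p$ if and only if $a+m$ is not almost everywhere equal to $\sigma'$.
\end{theorem}

This is Theorem 1.1 of \cite{Co1}, with one necessary correction. There the inequality $-\sigma'<\lambda_p$ is asserted in all cases. It is false in that generality, on bounded as well as unbounded domains, as we show in Section \ref{s.ce}.

Let us compare our proof with the earlier ones. In \cite{Co1}, an eigenpair on a bounded domain comes from the theorem of Edmunds, Potter and Stuart on non-compact positive operators \cite{EPS}. An exhaustion of $\Om$ identifies the eigenvalue with $\lambda_p$, and a second exhaustion treats unbounded domains. Both rely on Harnack estimates proved separately in \cite{Co2}. Later work on the compact case uses B\"urger's perturbation theorem \cite{Bu,SZ}, or applies a Krein--Rutman theorem to the operators $(s-a)^{-1}\cL$. For the latter method see \cite{Sm}, and its recent versions for finite measure spaces \cite{CMS} and for homogeneous systems \cite{ZZ}. Unbounded domains are handled in \cite{BCV} by exhaustion and Harnack estimates again.

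We also use the operator $T:=(-\lambda_p-a)^{-1}\cL$, but we apply no abstract theorem to it. For a fixed bump function $f$, we consider
\begin{equation}\label{eq.idea}
u=\sum_{i\ge0}t^{\,N-|i-N|}\,T^if,\qquad t>1.
\end{equation}
Consecutive weights differ by a factor $t$, so that $t^{-1}T[u]\le u\le tT[u]+f$. The definition of $\lambda_p$ implies that $u$ is finite and that it blows up as $N\to\infty$. After normalisation the term $f$ becomes negligible, and letting $t\to1$ gives the eigenfunction. The only tools are the convergence theorems of integration theory, Tonelli's theorem and the Arzel\`a--Ascoli theorem.

Several ingredients are borrowed. The computation in Subsection \ref{ss.gap} is the one in \cite[Claim 3.1]{Co1}, applied directly to supersolutions. Lemma \ref{lem.har} is a weak form of the Harnack inequalities of \cite{Co2}, proved by the usual chain of balls. Lemma \ref{lem.rad} follows the theory of the convergence parameter of nonnegative matrices \cite{Pr,VJ}; for compact $T$, its counterpart is that $T$ has spectral radius one, as in \cite{Sm,CMS,ZZ}. Forcing a series to blow up by means of slowly varying weights is Patterson's idea \cite{Pa}; see also \cite{DU}. Our contribution is to use the weights \eqref{eq.idea} to replace both the spectral theory and the exhaustions.

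Section \ref{s.pre} contains two lemmas on $\cL$. Theorem \ref{th.main} is proved in Section \ref{s.ev}, and the counterexamples are in Section \ref{s.ce}. We do not discuss the variants in \cite{Co1} where $g$ may vanish.

\section{Preliminaries}\label{s.pre}

\subsection{Estimates on the kernel}
By (H2) and (H3), there are positive constants $c,C,r,R$ such that
\begin{equation}\label{eq.k}
c\,\mathbf 1_{\{|x-y|<r\}}\le k(x,y)\le C\,\mathbf 1_{\{|x-y|<R\}}\qquad\text{for }x\in\R^n,\ y\in\Om.
\end{equation}
We call \emph{cell} any nonempty set $\om=\Om\cap B$, where $B$ is an open ball of diameter $r$. A cell is open and has finite positive measure, and every bounded subset of $\Om$ is covered by finitely many cells. By \eqref{eq.k}, every measurable $u:\Om\to[0,\infty]$ satisfies
\begin{equation}\label{eq.cell}
\cL[u](x)\ge c\int_\om u\qquad\text{for every cell $\om$ and every }x\in\bar\om.
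\end{equation}
We write $\Om_\ell:=\{x\in\Om\mid |x|<\ell\}$ for $\ell>0$.

\begin{lemma}[Compactness]\label{lem.cpt}
If $u\in L^1(\Om_\ell)$ for all $\ell$, then $\cL[u]\in C(\R^n)$. If $(u_j)$ is bounded in $L^1(\Om_\ell)$ for all $\ell$, then a subsequence of $(\cL[u_j])$ converges locally uniformly in $\R^n$.
\end{lemma}

\begin{proof}
Let $\eta$ be a nondecreasing modulus of continuity of $J$. For $|x|,|x'|\le\ell$ we have
$$|\cL[u](x)|\le C\int_{\Om_{\ell+R}}|u|,\qquad
|\cL[u](x)-\cL[u](x')|\le\frac1{\alpha^{n}}\,\eta\left(\frac{|x-x'|}{\alpha}\right)\int_{\Om_{\ell+R}}|u|.$$
This gives the first assertion, and the second by the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{A Harnack type inequality}

\begin{lemma}\label{lem.har}
Let $A>0$, and let $u:\Om\to[0,\infty]$ be measurable with $\cL[u]\le Au$ in $\Om$.
\begin{itemize}
\item[(i)] For every cell $\om_0$ and every $\ell>0$, we have $\int_{\Om_\ell}u\le K\int_{\om_0}u$, where the constant $K=K(A,\om_0,\ell)$ does not depend on $u$.
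\item[(ii)] Unless $u=0$ almost everywhere, $\cL[u]>0$ on $\bar\Om$.
\end{itemize}
\end{lemma}

\begin{proof}
If two cells $\om,\om'$ meet, then $|\om\cap\om'|>0$, and \eqref{eq.cell} gives
$$c\,|\om\cap\om'|\int_\om u\le\int_{\om\cap\om'}\cL[u]\le A\int_{\om'}u.$$
The cells form an open cover of the connected set $\Om$, so each of them is linked to $\om_0$ by a finite chain of cells in which consecutive terms meet. Since finitely many cells cover $\Om_\ell$, (i) follows.

If $u$ is not almost everywhere zero, then by (i) its integral over every cell is positive. Each point of $\bar\Om$ lies in the closure of a cell, so (ii) follows from \eqref{eq.cell}.
\end{proof}

\section{Construction of a principal eigenpair}\label{s.ev}

In this section we prove Theorem \ref{th.main}. Put $\rho:=-\lambda_p$, and call $s\in\R$ \emph{admissible} if
\begin{equation}\label{eq.adm}
\cL[\psi]\le(s-a)\psi\quad\text{in }\Om\qquad\text{for some }\psi\in C(\Om),\ \psi>0.
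\end{equation}
By \eqref{eq.def}, every $s>\rho$ is admissible and no $s<\rho$ is. If \eqref{eq.adm} holds, then $s>a$ in $\Om$, and $0<\int_\om\psi<\infty$ for every cell $\om$ by \eqref{eq.cell}. In particular $\rho\ge\sigma$.

\subsection{The upper bound on $\lambda_p$}\label{ss.gap}
Since $d\mu\le\alpha^{-n}dx$ and finitely many cells cover $\Om_0\cap\Om$, there is a cell $\om_0$ with $\int_{\om_0}\frac{dx}{\sigma-a}=\infty$. Let $s>\rho$ and take $\psi$ as in \eqref{eq.adm}. By \eqref{eq.cell},
$$\frac{c}{s-a(x)}\int_{\om_0}\psi\le\psi(x)\qquad\text{for }x\in\om_0.$$
Integrating over $\om_0$ gives $c\int_{\om_0}\frac{dx}{s-a}\le1$. By monotone convergence the same holds for $s=\rho$. Hence $\rho\ne\sigma$, and so $\lambda_p<-\sigma$.

\subsection{Existence of the eigenfunction}
Set
$$\delta:=\rho-\sigma>0,\qquad h:=\rho-a,\qquad T[u]:=\frac{\cL[u]}{h}.$$
The function $h$ is continuous and bounded on $\bar\Om$, and $h\ge\delta$. We look for a positive fixed point of $T$. Fix $f\in C_c(\Om)$ with $f\ge0$, $f\not\equiv0$, and let
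$$f_i:=T^if\ge0,\qquad I_i:=\int_{\om_0}f_i\qquad(i\ge0).$$
The definition of $\lambda_p$ enters the construction through the following fact.

\begin{lemma}\label{lem.rad}
The series $\sum_{i\ge0}I_it^i$ converges for $0<t<1$ and diverges for $t>1$.
\end{lemma}

We first deduce the existence of $\phi_p$, and prove the lemma afterwards.

\begin{proof}[Construction of $\phi_p$]
For $t>1$ and an integer $N\ge0$, define
$$u:=\sum_{i\ge0}w_if_i,\qquad w_i:=\min\{t^i,\,t^{2N-i}\}.$$
By monotone convergence, $T[u]=\sum_{i\ge1}w_{i-1}f_i$. Since $w_0=1$ and $w_i/w_{i-1}\in\{t,t^{-1}\}$, it follows that
$$t^{-1}T[u]\le u\le t\,T[u]+f.$$
Moreover,
$$\sum_{i=0}^NI_it^i\le\int_{\om_0}u\le t^{2N}\sum_{i\ge0}I_it^{-i}.$$
By Lemma \ref{lem.rad}, $\int_{\om_0}u$ is finite and tends to infinity with $N$.

For each integer $j\ge1$, take $t=t_j:=1+1/j$, choose $N$ so that $\int_{\om_0}u\ge j$, and set $u_j:=u/\int_{\om_0}u$. Then
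\begin{equation}\label{eq.sand}
t_j^{-1}T[u_j]\le u_j\le t_jT[u_j]+\frac fj\quad\text{in }\Om,\qquad\int_{\om_0}u_j=1.
\end{equation}
In particular $\cL[u_j]\le2\|h\|_\infty u_j$, so $(u_j)$ is bounded in every $L^1(\Om_\ell)$ by Lemma \ref{lem.har}(i). By Lemma \ref{lem.cpt}, along a subsequence, $T[u_j]$ converges uniformly on bounded subsets of $\bar\Om$ to some nonnegative $\phi_p\in C(\bar\Om)$.

By \eqref{eq.sand}, $u_j$ also converges to $\phi_p$, uniformly on every $\Om_\ell$. Hence $\int_{\om_0}\phi_p=1$, and $T[u_j]\to T[\phi_p]$ pointwise on $\bar\Om$ by \eqref{eq.k}. Thus $\phi_p=T[\phi_p]$, that is,
$$\cL[\phi_p]+a\phi_p=-\lambda_p\phi_p\quad\text{on }\bar\Om.$$
Finally, $\phi_p=\cL[\phi_p]/h>0$ on $\bar\Om$ by Lemma \ref{lem.har}(ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.rad}]
Let $0<t<1$ and pick $\theta\in(1,1/t)$. The number $s:=\rho+(\theta-1)\delta$ is admissible, and $s-a\le\theta h$. The function $\psi$ in \eqref{eq.adm} therefore satisfies $T[\psi]\le\theta\psi$. After multiplying $\psi$ by a constant, we have $f\le\psi$. Then $f_i\le\theta^i\psi$, so $I_i\le\theta^i\int_{\om_0}\psi$ and the series converges.

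Now let $t>1$, and suppose that $v:=\sum_{i\ge0}t^if_i$ has a finite integral over $\om_0$. By monotone convergence $v=f+tT[v]$, whence
$$\cL[v]\le t^{-1}hv\le\big(\rho-(1-t^{-1})\delta-a\big)v.$$
By Lemma \ref{lem.har}, $v$ is integrable on every $\Om_\ell$ and $\cL[v]>0$. By Lemma \ref{lem.cpt}, $\cL[v]$ is continuous. So $v=f+t\cL[v]/h$ is continuous and positive in $\Om$. The number $\rho-(1-t^{-1})\delta<\rho$ is then admissible, which is impossible.
\end{proof}

\subsection{The lower bound on $\lambda_p$}
Suppose that $\rho>\sigma'$. Then $m\le h-(\rho-\sigma')$. Since $h$ is bounded, $m\le\theta h$ for some $\theta\in(0,1)$. By Tonelli's theorem,
$$\int_\Om hf_{i+1}=\int_\Om\cL[f_i]=\int_\Om mf_i\le\theta\int_\Om hf_i.$$
Therefore $\delta I_i\le\theta^i\int_\Om hf$, which contradicts Lemma \ref{lem.rad} for $1<t<1/\theta$. Hence $-\sigma'\le\lambda_p$.

If $\Om$ is bounded, $\phi_p$ is integrable, and integrating its equation gives
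$$(\lambda_p+\sigma')\int_\Om\phi_p=\int_\Om(\sigma'-a-m)\,\phi_p.$$
As $\phi_p>0$ and $a+m\le\sigma'$, we have $\lambda_p=-\sigma'$ exactly when $a+m=\sigma'$ almost everywhere. The proof of Theorem \ref{th.main} is complete. \qed

\begin{remark}
The non-integrability of $1/(\sigma-a)$ was used only in Subsection \ref{ss.gap}. So we have also proved the dichotomy noted in \cite{Co1}: under (H1)--(H4), either $\lambda_p=-\sigma$, or $\lambda_p<-\sigma$ and a positive continuous eigenfunction exists.
\end{remark}

\section{Counterexamples to the strict lower bound}\label{s.ce}

In this section $n=1$, $g\equiv1$ and $J(z)=\max\{1-|z|,0\}$.

First let $\Om=(-1,1)$, so that $m(x)=1-x^2/2$, and take $a=-m$. Then $\sigma=-1/2$ and $\sigma'=0$. The function $1/(\sigma-a)=2/(1-x^2)$ is not integrable on $\Om$, so Theorem \ref{th.main} applies. Its last assertion gives $\lambda_p=0=-\sigma'$. The eigenfunction is $\phi_p\equiv1$.

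On an unbounded domain, equality can occur even if $a+m$ is not constant. Let $\Om=\R$ and let $a\in C_c(\R)$ with $a\le0$, $a\not\equiv0$. Then $m\equiv1$, $\sigma=0$ and $\sigma'=1$. Theorem \ref{th.main} applies because $\sigma-a$ vanishes on an interval. If \eqref{eq.adm} holds, divide it by $\psi$ and integrate over $\Om_\ell=(-\ell,\ell)$. Since $J$ is even and $q+1/q\ge2$ for $q>0$, we get
$$2\ell s-\int_{\Om_\ell}a\ge\iint_{\Om_\ell\times\Om_\ell}J(x-y)\frac{\psi(y)}{\psi(x)}\,dx\,dy\ge\iint_{\Om_\ell\times\Om_\ell}J(x-y)\,dx\,dy\ge2\ell-2.$$
Letting $\ell\to\infty$ gives $s\ge1$. Thus $\lambda_p\le-1$, and again $\lambda_p=-\sigma'$.

\appendix
\section{The number $\lambda_p$ is finite}

By \eqref{eq.k}, $\cL[1]$ is bounded. Hence $\psi\equiv1$ satisfies the inequality in \eqref{eq.def} for $\lambda=-\sigma-\|\cL[1]\|_\infty$, and the set in \eqref{eq.def} is not empty. Since $\cL[\psi]\ge0$ for $\psi>0$, every $\lambda$ in this set satisfies $a+\lambda\le0$ in $\Om$. So the set is bounded above by $-\sigma$.

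\end{document}
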